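\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\nn}{\nonumber}

\begin{document}

\begin{center}
{\Large Gauge theories in curved spacetime with external two-form field:\\[1mm]
complete renormalization and asymptotically free\\[1mm] nonminimal couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct the general renormalizable interaction of an external two-form $B_{\mu\nu}$ with a curved-space theory of scalars, chiral fermions and vectors, for any semisimple gauge group. The action is closed under renormalization to all orders, and we compute its $B$-dependent one-loop divergences, vacuum terms included. Besides the known couplings to fermions and scalars, it contains $\ph^AF^A_{\mu\nu}B^{\mu\nu}$. Without this term the $SU(2)$ model of Buchbinder, Sangy and Shapiro is not multiplicatively renormalizable. With it, the nonminimal couplings need not grow in the UV. For any simple group, if the Yukawa couplings are those of adjoint scalars to the group generators, every asymptotically free fixed flow admits nonzero couplings to $B_{\mu\nu}$ that vanish at least as fast as the gauge coupling. This rate is optimal. When it is exceeded, as in the $SU(2)$ model, the dimensionless parameters of the $B$-dependent vacuum action have finite UV limits.
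\end{abstract}

\section{Introduction}

Renormalizability decides how quantum fields must couple to a classical background. In an external metric it forces the term $R\ph^2$ into the scalar action \cite{OUP}. In the presence of torsion it forces nonminimal terms for both spinors and scalars \cite{torsion}. Once the list of such terms is complete, the renormalization group shows whether the background becomes more or less important at high energies.

This program has recently been applied to an antisymmetric tensor $B_{\mu\nu}$. Its coupling to the fermionic tensor current goes back to \cite{AC}, and the resulting vacuum divergences and anomaly in curved space were found in \cite{Ch1,Ch2}. Buchbinder, Sangy and Shapiro \cite{BSS} took the step to interacting fields. They showed that a Yukawa interaction makes the term $B_{\mu\nu}^2\ph^2$ necessary, and did the one-loop calculation in the $SU(2)$ model of \cite{VT}. They concluded that these two couplings to $B_{\mu\nu}$ suffice and that both grow in the UV. They expected the same for other groups and representations.

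In \cite{BSS}, nonminimal couplings of a non-Abelian vector were excluded on the grounds of gauge invariance. However, if there is an adjoint scalar, as in their model, the operator $\ph^AF^A_{\mu\nu}B^{\mu\nu}$ is gauge invariant and has dimension four. We shall see that it is generated at one loop and changes the UV behavior. Our results are the following.

\textit{i)} For any anomaly-free theory with a semisimple gauge group, we give the complete action and prove that it is closed under renormalization to all orders.

\textit{ii)} We find all of its $B$-dependent one-loop divergences, up to total derivatives, for arbitrary metric and arbitrary $B_{\mu\nu}(x)$.

\textit{iii)} We analyze the UV behavior on asymptotically free fixed flows with a simple group. The growth of the fermionic coupling predicted in \cite{BSS} holds whenever there are no adjoint scalars. If the Yukawa interaction is that of adjoint scalars with the group generators, there is always a nontrivial solution on which all dimensionless couplings of matter to $B_{\mu\nu}$ vanish at least as fast as the gauge coupling. The bound is sharp. This is our main result.

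\textit{iv)} When the bound is strict, the $B$-dependent vacuum parameters undergo only a finite total renormalization along this solution. This is the case in the model of \cite{BSS}.

Several ingredients are known from other contexts. The operator $\ph FB$ appears, with a coefficient fixed by supersymmetry, in the coupling of vector multiplets to conformal supergravity \cite{BRW,deRoo}. The vacuum divergences of a free $\mathcal N=4$ multiplet on that background were computed in \cite{BPT}, and we treat the scalar-vector mixing in the same way. In flat space, a closed $B_{\mu\nu}$ can be regarded as the field strength of a spectator $U(1)$. The one-loop equations of the matter sector are therefore implicit in the results for general effective theories \cite{FOS,MN,ABS}, and we claim no priority for them. We derive them independently, along with the curved-space vacuum terms, which those works do not cover. Finally, the proof of the main bound uses a positivity property of the Yukawa beta function due to Coleman and Gross \cite{CG} and, for Weyl fermions, to Bond and Litim \cite{BL}.

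Sec.~\ref{s2} contains the general action and the all-order argument. The one-loop divergences are derived in Sec.~\ref{s3}. In Sec.~\ref{s4} we study the running, prove the bound and solve the $SU(2)$ model. Sec.~\ref{s5} deals with the vacuum sector, and Sec.~\ref{s6} concludes. Longer traces and supersymmetric checks are left to the Appendices.

\section{General renormalizable action on the two-form background}
\label{s2}

\subsection{Notation and the action}

We use signature $(-+++)$ and $S=-\int d^4x\sqrt{-g}\,L$, so that $L$ is also the Euclidean Lagrangian. Repeated Lorentz indices are contracted with the metric. The curvature convention is $[\nabla_\mu,\nabla_\nu]v_\alpha=R_{\alpha\beta\mu\nu}v_\beta$, with $R>0$ on a sphere. The sign $\simeq$ means equality up to total derivatives. A bar over a parameter means complex conjugation.

The gauge group is compact and semisimple. It acts on real scalars $\ph^a$ and on Weyl fermions by anti-Hermitian generators $\theta^A$ and $T^A$. These generators and the structure constants $f^{ABC}$ include the gauge couplings, e.g., $D_\mu\ph=\partial_\mu\ph+A^A_\mu\theta^A\ph$. The Casimir operators are $C_S=-\theta^A\theta^A$, $C_F=-T^AT^A$ and $C_G^{AB}=f^{ACD}f^{BCD}$. We collect the fermions into Majorana spinors $\Psi$, with chiral projectors $\Pi_\pm$ and generators $\mathcal T^A=T^A\Pi_++\bar T^A\Pi_-$. Without the two-form,
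\begin{equation}
L_0=\tfrac14F^A_{\mu\nu}F^A_{\mu\nu}+\tfrac12(D_\mu\ph)^2+V
+\tfrac12\bar\Psi\big(\slashed D+m\Pi_++\bar m\Pi_-\big)\Psi ,
\qquad m=m_0+y^a\ph^a .
\label{L0}
\end{equation}
The matrices $m_0$ and $y^a$ are symmetric. The potential $V$ is the general invariant polynomial in $\ph$ and $R$ of dimension at most four. It includes $\frac1{4!}\lambda^{abcd}\ph^a\ph^b\ph^c\ph^d$ and $\frac12R\,\xi_1^{ab}\ph^a\ph^b$. The usual metric vacuum action is understood.

For any two-form put $\slashed B=\frac12B_{\mu\nu}\gamma_\mu\gamma_\nu$. Split $B=B^++B^-$ into its complex conjugate self-dual and anti-self-dual parts, with $\slashed B^\pm=\slashed B\Pi_\pm$, and define
\begin{equation}
B_\pm^2=B^\pm_{\mu\nu}B^\pm_{\mu\nu},\quad
E_{\mu\nu}=B^+_{\mu\alpha}B^-_{\nu\alpha},\quad
J^\pm_\nu=\nabla_\mu B^\pm_{\mu\nu},\quad
W=J^+_\nu J^-_\nu-\tfrac12R_{\mu\nu}E_{\mu\nu}.
\end{equation}
As matrices, $B^+$ and $B^-$ commute. The tensor $E_{\mu\nu}$ is symmetric and traceless, and
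\begin{equation}
B^\pm_{\mu\alpha}B^\pm_{\nu\alpha}=\tfrac14g_{\mu\nu}B_\pm^2,\qquad
E_{\mu\nu}E_{\mu\nu}=\tfrac14B_+^2B_-^2,\qquad
\gamma_\mu\slashed B\gamma_\mu=0 .
\label{alg}
\end{equation}

The complete Lagrangian is $L=L_0+L_B+L_{\rm vac}$, where
\begin{align}
L_B&=\tfrac12\bar\Psi\,\eta\,\slashed B^+\Psi
+\zeta^{aA}\ph^aF^A_{\mu\nu}B^+_{\mu\nu}
+\big(\tfrac12\xi^{ab}\ph^a\ph^b+\kappa^a\ph^a\big)B_+^2+\hc ,
\label{LB}\\
L_{\rm vac}&=\tau W+\tau_0R_{\mu\nu}E_{\mu\nu}+\rho_0B_+^2B_-^2\nn\\
&\quad+\big[\tau_1J^+_\nu J^+_\nu+\tau_2C_{\mu\nu\alpha\beta}B^+_{\mu\nu}B^+_{\alpha\beta}
+(\tau_3R+M^2)B_+^2+\rho_1(B_+^2)^2+\hc\big].
\label{Lvac}
\end{align}
Here h.c.\ replaces $B^+$ by $B^-$ and conjugates the coefficients. The parameters $\eta=-\eta^T$, $\zeta$, $\xi=\xi^T$ and $\kappa$ are complex invariant tensors of the gauge group. In particular,
\begin{equation}
(\theta^B\zeta)^{aC}=\zeta^{aA}f^{ABC},
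\qquad\text{hence}\qquad
\theta^A_{ba}\zeta^{aA}=0,\qquad C_S\zeta=\zeta C_G .
\label{inv}
\end{equation}
A nonzero $\zeta$ exists precisely when some scalar multiplet is in the adjoint representation of a simple factor and neutral under the others.

\subsection{Closure under renormalization}

We first list the gauge-invariant scalars of dimension at most four that contain $B$, which has dimension one and Lorentz type $(1,0)+(0,1)$. Conjugate terms are understood.

A term linear in $B^+$ is, after integration by parts, $B^+$ times a $(1,0)$ operator of dimension at most three. The curvature has no $(1,0)$ part, $D_{[\mu}D_{\nu]}\ph$ reduces to $F\ph$, and $F$ alone is not invariant. Only the first two terms of (\ref{LB}) remain.

The product $B^+B^+$ has type $(0,0)+(2,0)$. It can multiply $1$, $\ph$, $\ph\ph$, $R$ or the Weyl tensor. The product $B^+B^-$ has type $(1,1)$ and can multiply only the Ricci tensor. Since $\nabla B^+$ has type $(\frac32,\frac12)+(\frac12,\frac12)$, the two-derivative terms are $J^+J^-$, $J^+J^+$ and $(\nabla B^+)^2$. The last one is eliminated by Eqs.~(\ref{weitz}) of Appendix A. Terms with one derivative have an odd number of indices.

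A cubic term could multiply only $1$ or $\ph$, and there is no cubic invariant of one two-form. The quartic invariants are $(B_+^2)^2$ and $B_+^2B_-^2$. Thus (\ref{LB}) and (\ref{Lvac}) exhaust the list.

It remains to show that only such invariants are needed as counterterms. We take three standard results as given.
\begin{enumerate}
\item[(a)] Counterterms, and the lowest-order breaking of the Slavnov-Taylor identity, are integrals of local covariant polynomials bounded by power counting. The breaking is annihilated by the linearized Slavnov-Taylor operator $\mathcal S$ \cite{PS,LS,Hol}.
\item[(b)] For an anomaly-free fermion representation, the theory (\ref{L0}) is renormalizable. That is, the identity can be imposed at each order, and the counterterms compatible with it are gauge-invariant terms plus $\mathcal S$-exact terms that renormalize the fields linearly \cite{OUP,PS,LS}.
\item[(c)] For a semisimple group, consider a BRST-closed, non-integrated polynomial in the fields and ghosts. At ghost number zero it is a gauge-invariant polynomial, and at ghost number one it is BRST-exact \cite{BBH}.
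\end{enumerate}

Choose a linear covariant gauge independent of $B$, and give the ghost dimension zero. The sources for the BRST variations of $A_\mu$, $\ph$, $\Psi$ and the ghost are a vector, a scalar, a spinor and a scalar, of dimensions $3$, $3$, $\frac52$ and $4$. The antighost enters only together with the first of them. \textit{No Lorentz scalar of dimension at most four contains both $B$ and a source.} Indeed, $B$ times either of the first two sources already has dimension four and is not a scalar. The product of $B$ and the spinor source needs one more spinor, which gives dimension five. The last source has dimension four by itself.

Let $\Delta$ be the lowest-order breaking. By (b), its value at $B=0$ is the variation of a local functional $X$. Then $\Delta-\mathcal SX$ vanishes at $B=0$. It therefore contains no sources, and is annihilated by the ordinary BRST operator $\mathsf s$. Since $\mathsf sB=0$, the same is true of its part $\Delta_j$ of each degree $j\geq1$ in $B$, and
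\begin{equation}
\Delta_j=\frac1j\int d^4x\;B_{\mu\nu}\frac{\delta\Delta_j}{\delta B_{\mu\nu}},
\qquad
\mathsf s\,\frac{\delta\Delta_j}{\delta B_{\mu\nu}(x)}=0 .
\label{euler}
\end{equation}
By (c), $\Delta_j$ is exact, so the breaking is removed by a counterterm.

Now take a counterterm compatible with the identity. Subtract the invariant terms and field renormalizations that reproduce it at $B=0$. The remainder again has no sources. By (\ref{euler}) and (c), it is the integral of a gauge-invariant polynomial, and so belongs to our list. Induction in the loop order gives the following result.

\medskip
\noindent\textbf{Statement 1.} \textit{The theory (\ref{L0}), (\ref{LB}), (\ref{Lvac}) is closed under renormalization to all orders, up to total derivatives. The field renormalizations do not involve $B_{\mu\nu}$.}
\medskip

Counting powers of $B$ also fixes the form of the beta functions in a mass-independent scheme. Write $v=(\eta,\zeta)$, and let a dot denote the derivative with respect to $t=(4\pi)^{-2}\ln(\mu/\mu_0)$. To all orders,
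\begin{equation}
\dot v=\cM v,\qquad \dot\xi=\mathcal N\xi+\mathcal Q(v,v).
\label{allorder}
\end{equation}
The real-linear maps $\cM$, $\mathcal N$ and the quadratic map $\mathcal Q$ depend only on the gauge, Yukawa and quartic couplings. If $v$ is given weight one and $\xi$ weight two, the beta functions of $\tau,\tau_0,\dots,\tau_3$ have weight two, and those of $\rho_0,\rho_1$ have weight four.

\section{One-loop divergences in the general model}
\label{s3}

We write the Euclidean one-loop divergence as
\begin{equation}
\Gamma^{(1)}_{\rm div}=-\frac I2\int d^4x\sqrt g\;\cA,
\qquad
I=\int\frac{d^4k}{(2\pi)^4k^4}=\frac{2\ln\Lambda}{(4\pi)^2}.
\label{defA}
\end{equation}
For an operator $-(D_\mu+\omega_\mu)^2+P+\frac16R$, the contribution of $\frac12\mathrm{Tr}\ln$ is \cite{DeWitt}
\begin{equation}
\cA\simeq\tr\big(\tfrac12P^2+\tfrac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}\big)+\text{purely metric terms},
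\qquad
\Omega_{\mu\nu}=[D_\mu+\omega_\mu,D_\nu+\omega_\nu].
\label{a2}
\end{equation}
Terms without background fermions come from a bosonic and a fermionic loop. The only $B$-dependent term with background fermions comes from the mixed loop.

\subsection{Bosonic loop}

Shift $\ph\to\ph+\sigma$ and $A_\mu\to A_\mu+a_\mu$, and introduce the matrices
\begin{equation}
u^{aA}=(\theta^A\ph)^a,\quad
Z_{\mu\nu}=\zeta B^+_{\mu\nu}+\bar\zeta B^-_{\mu\nu},\quad
\tilde\xi=\xi-\zeta\zeta^T,\quad
N=\zeta^T\zeta,\quad H=\zeta^\dagger\zeta .
\end{equation}
Transposition acts only on internal indices. By Schur's lemma, $N$ and $H$ are multiples of the identity on each simple factor, so $H$ is real.

We add the gauge-fixing term $\frac12(D_\mu a_\mu+u^T\sigma)^2$. The ghost operator $-D^2+u^Tu$ is independent of $B$. The quadratic Lagrangian is
\begin{align}
L^{(2)}&\simeq\tfrac12(D_\mu\sigma)^2+\tfrac12(D_\mu a_\nu)^2
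+\tfrac12\sigma^T\big(V''+uu^T+\xi B_+^2+\bar\xi B_-^2\big)\sigma
+\tfrac12a_\mu^T\big(R_{\mu\nu}+g_{\mu\nu}u^Tu\big)a_\nu\nn\\
&\quad+f^{ABC}\big(F^A_{\mu\nu}+\ph^aZ^{aA}_{\mu\nu}\big)a^B_\mu a^C_\nu
-2\sigma^T(D_\nu u)a_\nu+2\sigma^TZ_{\mu\nu}D_\mu a_\nu .
\label{L2}
\end{align}
Label the scalar and vector blocks by 1 and 2. The last term is absorbed by the connection $(\omega_{\mu,12})_\nu=-Z_{\mu\nu}$, $(\omega_{\mu,21})_\nu=Z^T_{\mu\nu}$. The symmetric matrix $P$ then has the blocks
\begin{align}
P_{11}&=V''-\tfrac16R+uu^T+\big(\tilde\xi B_+^2+\hc\big),
\qquad
(P_{12})_\nu=-2D_\nu u-\nabla_\mu Z_{\mu\nu},\nn\\
(P_{22})^{BC}_{\alpha\beta}&=\big[R_{\alpha\beta}+g_{\alpha\beta}\big(u^Tu-\tfrac16R\big)-Z^T_{\mu\alpha}Z_{\mu\beta}\big]^{BC}
+2f^{ABC}\big(F^A_{\alpha\beta}+\ph^aZ^{aA}_{\alpha\beta}\big).
\label{P}
\end{align}
The square bracket is symmetric in $\alpha,\beta$, because
\begin{equation}
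Z^T_{\mu\alpha}Z_{\mu\beta}=\tfrac14g_{\alpha\beta}\big(NB_+^2+\bar NB_-^2\big)+2HE_{\alpha\beta}.
\label{ZZ}
\end{equation}
It therefore has no cross term with the last part of $P_{22}$.

The curvature $\Omega_{\mu\nu}$ does not contain $\ph$, so all terms with both $B$ and $\ph$ come from $P$. The cross term in $P_{12}^2$ vanishes by (\ref{inv}). The diagonal blocks give
\begin{align}
\tfrac12\tr P_{11}^2&\supset B_+^2\big[\tr\tilde\xi\big(V''-\tfrac16R\big)+\ph^TC_S\tilde\xi\ph\big]+\hc,\nn\\
\tfrac12\tr P_{22}^2&\supset4(C_S\zeta)^{aA}\ph^aF^A_{\mu\nu}B^+_{\mu\nu}
+B_+^2\,\ph^T\big(2C_S\zeta\zeta^T+N^{AB}\theta^A\theta^B\big)\ph+\hc
\label{bos1}
\end{align}
The block $P_{12}$ also gives the kinetic term $4(D_\mu\ph)^TC_SD_\mu\ph$. The remaining vacuum terms, evaluated in Appendix A, are
\begin{equation}
\tfrac83\tr H\;W+\tfrac12\tr\big(\tilde\xi B_+^2+\hc\big)^2+\tfrac13\tr\big(N\bar N+H^2\big)B_+^2B_-^2 .
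\label{bos2}
\end{equation}

\subsection{Fermionic loop}

This contribution is $-\frac12\mathrm{Tr}\ln(\slashed D+\Phi)$, with $\Phi=m\Pi_++\eta\slashed B^++\hc$ The two chiral parts of $\Phi$ alternate around the loop, so only the second and fourth orders in $\Phi$ matter.

At fourth order $\Phi$ can be taken constant, and $\cA=-\frac14\langle\tr(\Phi\slashed k)^4\rangle$, averaged over unit vectors $k$. On positive chirality, write $\slashed B^+=i\mathbf B\cdot\boldsymbol\sigma$ and $\slashed k\slashed B^-\slashed k=i\mathbf B'\cdot\boldsymbol\sigma$ in terms of Pauli matrices. Then $\mathbf B^2=B_+^2$ and $\mathbf B'^2=B_-^2$, and the direction of $\mathbf B'$ is averaged uniformly. We use $\langle\mathbf B'\rangle=0$ and $\langle2(\mathbf B\cdot\mathbf B')^2-\mathbf B^2\mathbf B'^2\rangle=-\frac13B_+^2B_-^2$ to obtain
\begin{align}
&-\tfrac12\Big\langle\tr\big[(m+i\eta\,\mathbf B\cdot\boldsymbol\sigma)(\bar m+i\bar\eta\,\mathbf B'\cdot\boldsymbol\sigma)\big]^2\Big\rangle\nn\\
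&\qquad=-\tr(m\bar m)^2+\big[B_+^2\tr(\eta\bar m)^2+\hc\big]+\tfrac13\tr(\eta\bar\eta)^2B_+^2B_-^2 .
\label{fer1}
\end{align}

At second order, the $\eta\bar\eta$ term equals $\frac43\tr(\eta^\dagger\eta)\,W$, as shown in Appendix A. By Sec.~\ref{s2}, the $\eta\bar m$ term is proportional to $\ph^aF^A_{\mu\nu}B^+_{\mu\nu}$. The two positions of the gauge vertex give the same group factor, since transposition shows that $\tr(\eta\bar y^a\bar T^A)=\tr(\eta T^A\bar y^a)$.

The numerical coefficient does not depend on the group. We may fix it with real $\eta$ and $T^A$ and a constant real $m$ proportional to the identity. Put $\slashed F=\slashed F^AT^A$, so that $\slashed D^2=D^2+\slashed F$. To first order in $\eta$ and $F$, the effective Lagrangian is
\[
-\tfrac12\tr\big\langle x\big|\,\eta\slashed B\,m\,(m^2-D^2-\slashed F)^{-1}\big|x\big\rangle
\;\longrightarrow\;
-\tfrac I2\,m\tr(\eta\slashed B\slashed F)=I\,m\tr(\eta T^A)\,F^A_{\mu\nu}B_{\mu\nu}.
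\]
Comparing with (\ref{defA}), in the general theory we have
\begin{equation}
\cA\supset-2\tr(\eta T^A\bar y^a)\,\ph^aF^A_{\mu\nu}B^+_{\mu\nu}+\hc
\label{fer2}
\end{equation}

\subsection{Mixed loop}

It suffices to take flat space, $\ph=A_\mu=0$, and constant $\Psi$ and $B$. Integrating out the quantum fermion gives $-\frac12\bar\Psi\langle\mathcal V\slashed\partial^{-1}\mathcal V\rangle\Psi$, where $\mathcal V=\gamma_\nu a^A_\nu\mathcal T^A+\sigma^aY^a$ and $Y^a=y^a\Pi_++\bar y^a\Pi_-$.

An insertion of $\eta$ into the fermion line is finite by the last identity in (\ref{alg}), as observed in \cite{BSS}. An insertion of $\zeta$ into the boson line is not. From (\ref{L2}), the mixed propagators are
\[
\langle\sigma^aa^A_\nu\rangle(k)=-\langle a^A_\nu\sigma^a\rangle(k)=-2ik_\mu Z^{aA}_{\mu\nu}/k^4 .
\]
The fermion carries momentum $-k$, and its propagator is $i\slashed k/k^2$. Therefore
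\[
\langle\mathcal V\slashed\partial^{-1}\mathcal V\rangle
=\tfrac I2Z^{aA}_{\mu\nu}\big(Y^a\gamma_\mu\gamma_\nu\mathcal T^A-\gamma_\nu\mathcal T^A\gamma_\mu Y^a\big)
=I\zeta^{aA}\big(y^aT^A+\bar T^Ay^a\big)\slashed B^++\hc
\]
Gauge invariance of the Yukawa term reads $y^aT^A-\bar T^Ay^a=-y^b\theta^A_{ba}$. With (\ref{inv}), it makes the two terms equal, so
\begin{equation}
\cA\supset2\zeta^{aA}\,\bar\Psi\,y^aT^A\slashed B^+\Psi+\hc
\label{mix}
\end{equation}

\subsection{The result}

Define the norm
\begin{equation}
\|v\|^2=\tr\eta^\dagger\eta+2\tr\zeta^\dagger\zeta .
\label{norm}
\end{equation}
Adding the three loops, the $B$-dependent divergence is
\begin{align}
\cA_B&\simeq\Big\{2\zeta^{aA}\bar\Psi y^aT^A\slashed B^+\Psi
+\big[4(C_S\zeta)^{aA}-2\tr(\eta T^A\bar y^a)\big]\ph^aF^A_{\mu\nu}B^+_{\mu\nu}
+\tfrac12\tr\tilde\xi^2\,(B_+^2)^2\nn\\
&\quad+B_+^2\Big[\tr(\eta\bar m)^2+\tr\tilde\xi\big(V''-\tfrac16R\big)
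+\ph^T\big(C_S\tilde\xi+2C_S\zeta\zeta^T+N^{AB}\theta^A\theta^B\big)\ph\Big]+\hc\Big\}\nn\\
&\quad+\tfrac43\|v\|^2\,W
+\Big[\tr\tilde\xi^\dagger\tilde\xi+\tfrac13\tr(\eta^\dagger\eta)^2+\tfrac13\tr\big(N\bar N+H^2\big)\Big]B_+^2B_-^2 .
\label{AB}
\end{align}

This expression passes three tests. \textit{i)} For a massless theory with $\xi_1=\frac16$, it is invariant under the local conformal transformations of \cite{Ch1}. \textit{ii)} For the $SU(2)$ model at $\zeta=0$, it reproduces the vacuum divergences and the beta functions of $\eta$ and $\xi$ given in \cite{BSS} (see Sec.~\ref{s44}). \textit{iii)} It satisfies the constraints of extended supersymmetry, which relate all three loops (see Appendix B).

\section{Renormalization group and UV behavior}
\label{s4}

\subsection{Equations for the nonminimal parameters}

The running Lagrangian obeys $\dot L=\cA$, supplemented by the field rescalings that keep the kinetic terms canonical. In our gauge the anomalous dimensions are
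\begin{gather}
\gamma_\psi=C_F+\tfrac12\bar y^ay^a,\qquad \gamma_\ph=\gamma_Y-4C_S,\qquad \gamma_A=-b,\nn\\
\gamma_Y^{ab}=\mathrm{Re}\tr\bar y^ay^b,\qquad
b^{AB}=\tfrac{11}3C_G^{AB}+\tfrac23\tr T^AT^B+\tfrac16\tr\theta^A\theta^B .
\end{gather}
The term $-4C_S$ comes from the kinetic divergence found after (\ref{bos1}). The other terms are the standard ones \cite{MV}. Eq.~(\ref{AB}) then gives
\begin{align}
\dot\eta&=\gamma_\psi^T\eta+\eta\gamma_\psi+4\zeta^{aA}y^aT^A,\label{beta1}\\
\dot\zeta^{aA}&=(\gamma_Y\zeta-\zeta b)^{aA}-2\tr(\eta T^A\bar y^a),\label{beta2}\\
\dot\xi^{ab}&=\lambda^{abcd}\tilde\xi^{cd}
+\big(\gamma_Y\xi+\xi\gamma_Y-6C_S\xi+2C_S\zeta\zeta^T+2N^{AB}\theta^A\theta^B\big)^{ab}
+2\tr(\eta\bar y^a\eta\bar y^b).\label{beta3}
\end{align}
Thus $\zeta=0$ is inconsistent whenever $\tr(\eta T^A\bar y^a)\neq0$.

The complex conjugate of $\tr(\eta T^A\bar y^a)$ is $-\tr(\eta^\dagger y^aT^A)$. It follows that the one-loop matrix $\cM$ defined by (\ref{beta1}) and (\ref{beta2}) is Hermitian with respect to (\ref{norm}), with
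\begin{equation}
\langle v,\cM v\rangle=2\tr(\eta^\dagger\eta\gamma_\psi)
+8\,\mathrm{Re}\big[\zeta^{aA}\tr(\eta^\dagger y^aT^A)\big]
+2\tr\zeta^\dagger(\gamma_Y\zeta-\zeta b).
\label{form}
\end{equation}
A one-loop dilatation operator is generally expected to be Hermitian in the metric of the free two-point functions, which here is the coefficient of $W$. This provides a further check on the independent calculations (\ref{bos2}), (\ref{fer2}) and (\ref{mix}).

\subsection{UV exponents}
\label{s42}

From now on the group is simple, $b=b_0g^2$ and $b_0>0$. We consider trajectories that approach a fixed flow \cite{VT,GISS}. By this we mean that, for some $\epsilon>0$ and $t\to\infty$,
\begin{equation}
2b_0\,t\,g^2=1+O(t^{-\epsilon}),\qquad
y/g=y_*+O(t^{-\epsilon}),\qquad
\lambda/g^2=\lambda_*+O(t^{-\epsilon}),
\label{flow}
\end{equation}
where $y=gy_*$ and $\lambda=g^2\lambda_*$ solve the one-loop equations. For the Yukawa couplings this condition is $\dot y=-by$, that is \cite{MV},
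\begin{equation}
\tfrac12\big(y^a\bar y^by^b+y^b\bar y^by^a\big)+2y^b\bar y^ay^b+\gamma_Y^{ab}y^b
-3\big(C_F^Ty^a+y^aC_F\big)=-b\,y^a .
\label{yuk}
\end{equation}

The beta functions may be kept to any finite loop order. The $\ell$-loop terms of $\cM$, $\mathcal N$ and $\mathcal Q$ are $O(g^{2\ell})$. Hence $t\cM$ differs from a constant Hermitian matrix by a remainder that is integrable in $\ln t$.

Levinson's theorem \cite{Eastham} states that a linear system with a constant diagonalizable matrix plus an integrable remainder has a basis of solutions asymptotic to the unperturbed eigensolutions. Let $p_j$ and $e_j$ be the real eigenvalues and the eigenvectors of the one-loop matrix $\cM/b$ on the fixed flow. There is then a basis of solutions
\begin{equation}
v_j(t)=t^{p_j/2}\big(e_j+o(1)\big),\qquad\text{so that}\qquad \|v_j\|\sim\text{const}\cdot g^{-p_j}.
\label{lev}
\end{equation}
Higher loops do not change the exponents $p_j$.

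Suppose that $\gamma_\psi>0$, which means that no fermion is free on the fixed flow. Then (\ref{form}) is positive on the subspace $\zeta=0$. The complex codimension of this subspace is the number $n$ of real adjoint scalar multiplets. The min-max principle gives the following result.

\medskip
\noindent\textbf{Statement 2.} \textit{If $\gamma_\psi>0$, at most $n$ of the exponents $p_j$ are nonpositive. In particular, without adjoint scalars every nonzero $\eta$ grows without bound in the UV. If a nonzero $\eta$ is allowed, the largest exponent is positive, and is no smaller than the one obtained by discarding $\zeta$.}
\medskip

This is the sense in which the growth predicted in \cite{BSS} is universal.

\subsection{Asymptotically free nonminimal couplings}
\label{s43}

Let $n\geq1$, and denote the adjoint scalars by $\ph^{IA}$, with $I=1,\dots,n$. Assume that on the fixed flow only these scalars have Yukawa couplings, and that
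\begin{equation}
y^{IA}=q^IT^A,
\label{hyp}
\end{equation}
where the $q^I$ are antisymmetric invariant bilinear forms, possibly zero. The fermion representation and the other scalars are arbitrary. This class includes all models with couplings $i\bar\psi\,T^A\psi\,\ph^A$ of Dirac fermions, as well as pure $\mathcal N=2$ Yang-Mills theory.

We set $q^I=0$ on gauge singlets. The matrix $w=\sum_Iq^{I\dagger}q^I$ commutes with the generators, and $\bar y^ay^a=C_Fw$. Consider the $n$ trial vectors
\begin{equation}
v_I:\qquad \eta=\tfrac12q^I,\qquad \zeta^{JB,A}=\delta^{IJ}\delta^{AB}.
\end{equation}
They are modelled on the supersymmetric coupling of Appendix B. For $v_I$ we have $\zeta^{aA}y^aT^A=-q^IC_F$. Also, $\tr\gamma_Y=\tr(wC_F)$. Eq.~(\ref{form}) therefore gives
\begin{align}
\sum_I\big\langle v_I,(\cM+b)v_I\big\rangle
&=\tfrac14\tr\big[w(2C_F+C_Fw+b)\big]-4\tr(wC_F)+2\tr(wC_F)\nn\\
&=\tfrac14\tr\big[w(C_Fw+b-6C_F)\big].
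\label{trial}
\end{align}

The same combination occurs in the Yukawa equation. An invariant bilinear form pairs only representations with equal Casimirs. Hence $y^a$ splits into blocks $y^a_c$, one for each eigenvalue $c>0$ of $C_F$. Put $K_c^{ab}=\tr\bar y^a_cy^b_c$. Each matrix $\mathrm{Re}K_c$ is positive semidefinite, and $\gamma_Y=\sum_c\mathrm{Re}K_c$. Multiplying one block of (\ref{yuk}) by $\bar y^a_c$ and taking the trace, we find
\begin{equation}
c\,\tr_c\big[w(cw+b-6c)\big]=-Q_c,\qquad
Q_c=2\tr\big(\bar y^a_cy^b_c\bar y^a_cy^b_c\big)+\gamma_Y^{ab}\,\mathrm{Re}K_c^{ab}.
\label{Qc}
\end{equation}

To show that $Q_c\geq0$, we apply the argument of \cite{CG,BL} to each block. Define the totally symmetric tensor
\[
(S_c)_{ijkl}=(y^a_c)_{ij}(y^a_c)_{kl}+(y^a_c)_{ik}(y^a_c)_{jl}+(y^a_c)_{il}(y^a_c)_{jk}.
\]
Its squared norm is $|S_c|^2=3\sum_{ab}(K_c^{ab})^2+6\tr(\bar y^a_cy^b_c\bar y^a_cy^b_c)$. Since $K_c$ is Hermitian, $\sum_{ab}(K_c^{ab})^2=\sum_{ab}[(\mathrm{Re}K_c^{ab})^2-(\mathrm{Im}K_c^{ab})^2]$. Therefore
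\begin{equation}
Q_c=\tfrac13|S_c|^2+\sum_{ab}\big(\mathrm{Im}K_c^{ab}\big)^2
+\sum_{c'\neq c}\tr\big(\mathrm{Re}K_c\,\mathrm{Re}K_{c'}\big)\;\geq\;\tfrac13|S_c|^2 .
\label{Qpos}
\end{equation}
Combining (\ref{trial}), (\ref{Qc}) and (\ref{Qpos}), we obtain
\begin{equation}
\sum_I\big\langle v_I,(\cM+b)v_I\big\rangle=-\sum_{c>0}\frac{Q_c}{4c}\leq-\sum_{c>0}\frac{|S_c|^2}{12c}\leq0 .
\label{key}
\end{equation}

Thus the lowest exponent $p$ satisfies $p\leq-1$, with strict inequality if some $S_c\neq0$. The latter holds if the $y^a$ are real and not all zero. In that case $S_c$, contracted with four copies of a real vector $\chi$, equals $3\sum_a(\chi^Ty^a_c\chi)^2$, which is positive for some $c$ and $\chi$.

It remains to control $\xi$. Take the solution (\ref{lev}) with exponent $p$, so that $\mathcal Q=O(t^{p-1})$ in (\ref{allorder}). By (\ref{beta3}), the one-loop part of $\mathcal N$ is symmetric. Levinson's theorem then gives a fundamental matrix $U(t)\,\mathrm{diag}(t^{r_j})$ of the homogeneous equation, with real $r_j$ and with $U(t)$ tending to an invertible matrix. A solution of the full equation is
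\begin{equation}
(U^{-1}\xi)_j=t^{r_j}\int_{t_j}^tdt'\;t'^{-r_j}\,(U^{-1}\mathcal Q)_j .
\label{voc}
\end{equation}
We choose $t_j=\infty$ if $r_j>p$, and $t_j$ finite otherwise. Each component is then $O(t^p)$, or $O(t^p\ln t)$ if $r_j=p$. We have proved the main result.

\medskip
\noindent\textbf{Statement 3.} \textit{Consider a trajectory (\ref{flow}) in a theory with a simple gauge group and at least one adjoint scalar, with limiting Yukawa couplings of the form (\ref{hyp}). Then the lowest exponent obeys}
\begin{equation}
p\leq-1 .
\label{bound}
\end{equation}
\textit{At any finite loop order there is a nontrivial solution with}
\begin{equation}
\|(\eta,\zeta)\|\sim g^{|p|}\to0,\qquad \xi=O\big(g^{2|p|}\ln t\big)\to0 .
\label{AF}
\end{equation}
\textit{The bound is strict if some $S_c\neq0$, in particular if the limiting Yukawa matrices are real and nonzero.}
\medskip

The constant in (\ref{bound}) cannot be improved, even for nonzero Yukawa couplings. Take $SU(2)$ with one real triplet and twenty Weyl doublets, so that $b_0=\frac13$. Let only one doublet have a Yukawa coupling, with $q=\sqrt w\,\varepsilon$, where $\varepsilon$ is the antisymmetric symbol. Then $\gamma_Y=\frac12wg^2$ and $2y^b\bar y^ay^b=-\frac12wg^2y^a$, and these two terms cancel in (\ref{yuk}). What remains is $C_Fw+b-6C_F=0$ with $C_F=\frac34g^2$, so $w=\frac{50}9$.

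For the potential $\frac f{4!}(\ph^a\ph^a)^2$ with $f=kg^2$, the fixed-flow equation of this model is \cite{MV}
\[
\tfrac{11}3k^2+\big(2w-24+2b_0\big)k+72-3w^2=0 .
\]
Its constant term is negative, so it has a positive root. By (\ref{beta1}) and (\ref{beta2}), the trial vector satisfies $\cM v_1=-bv_1$. By Statement 2, all other exponents are positive. Hence $p=-1$ exactly.

\subsection{The $SU(2)$ model}
\label{s44}

The model of \cite{VT,BSS} has one real triplet with quartic coupling $f$, and $s$ Dirac triplets. Let $(e^A)_{BC}=\epsilon_{BAC}$, and let $\varepsilon$ be the $2s\times2s$ symplectic unit acting on flavors. In our notation,
\[
T^A=g\,1\otimes e^A,\quad y^a=h\,\varepsilon\otimes e^a,\quad
\eta=\eta_0\,\varepsilon\otimes1,\quad \zeta^{aA}=\zeta_0\delta^{aA},\quad \xi^{ab}=\xi_0\delta^{ab},
\]
with real parameters. Eqs.~(\ref{beta1})--(\ref{beta3}) become
\begin{align}
\dot\eta_0&=(4g^2+2h^2)\eta_0-8gh\,\zeta_0,\nn\\
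\dot\zeta_0&=(4sh^2-b_0g^2)\zeta_0-8s\,gh\,\eta_0,\qquad\qquad b_0=7-\tfrac83s,\label{su2}\\
\dot\xi_0&=\big(\tfrac53f+8sh^2-12g^2\big)\xi_0-8sh^2\eta_0^2-\tfrac53f\zeta_0^2 .\nn
\end{align}

The parameters of \cite{BSS} are $\xi_2=-\xi_0$ and $\eta^2=-\eta_0^2/4$. The last sign arises because the tensor coupling is written there with an overall factor $i$. With the opposite signature used there, their vacuum invariants satisfy $W_4-W_1\simeq8W$ and $4W_3-W_2=4B_+^2B_-^2$. At $\zeta_0=0$, the first and third equations in (\ref{su2}) and the vacuum part of (\ref{AB}) coincide with their results.

However, the second equation shows that $\zeta_0=0$ is not preserved if $gh\eta_0\neq0$. By Statement 1, this divergence cannot be absorbed into the fields. Hence the action of \cite{BSS} is not multiplicatively renormalizable. The bilinear operator displayed there contains no background vector field, so it could not reveal the term (\ref{fer2}).

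The model is asymptotically free for $s=1,2$, with $h=\sqrt{k_1}\,g$ and $f=k_2g^2$. The constants are \cite{VT,BSS}
\[
s=1:\quad k_1=\tfrac{23}{24},\quad k_2=\sqrt{\tfrac{97}{22}};\qquad\quad
s=2:\quad k_1=\tfrac{31}{36},\quad k_2=\tfrac{\sqrt{2429}}{11}-\tfrac{31}{33}.
\]
The exponents of (\ref{su2}) are the roots of
\begin{equation}
(b_0p-4-2k_1)(b_0p+b_0-4sk_1)=64sk_1 .
\end{equation}
The table compares them with the single exponent $(4+2k_1)/b_0$ found in \cite{BSS}. In each case $\eta_0^2\propto t^p$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c}
$s$ & Ref.~\cite{BSS} & $p_+$ & $p_-$\\ \hline
1 & $\frac{71}{52}\approx1.37$ & $\frac{65+\sqrt{41257}}{104}\approx2.58$ & $\frac{65-\sqrt{41257}}{104}\approx-1.33$\\
2 & $\frac{103}{30}\approx3.43$ & $\frac{197+\sqrt{142929}}{60}\approx9.58$ & $\frac{197-\sqrt{142929}}{60}\approx-3.02$
\end{tabular}
\end{center}
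Generic couplings thus grow considerably faster than was predicted. There is also an exact one-loop solution on which they all vanish,
\begin{gather}
\zeta_0\propto g^{|p_-|},\qquad \eta_0=x\,\zeta_0,\qquad \xi_0=x'\zeta_0^2,\nn\\
x=\frac{8\sqrt{k_1}}{4+2k_1-b_0p_-},\qquad
x'=\frac{\frac53k_2+8sk_1x^2}{\frac53k_2+8sk_1-12-2b_0p_-}.
\label{su2AF}
\end{gather}
Here $(x,x')\approx(0.67,0.65)$ for $s=1$, and $(0.69,0.70)$ for $s=2$. The one free constant in (\ref{su2AF}) can be absorbed into the normalization of $B_{\mu\nu}$.

\section{Vacuum parameters and trace anomaly}
\label{s5}

The one-loop beta functions of the dimensionless parameters in (\ref{Lvac}) are read off from (\ref{AB}):
\begin{gather}
\dot\tau=\tfrac43\|v\|^2,\qquad
\dot\tau_0=\dot\tau_1=\dot\tau_2=0,\qquad
\dot\tau_3=\tr\tilde\xi\big(\xi_1-\tfrac16\big),\qquad
\dot\rho_1=\tfrac12\tr\tilde\xi^2,\nn\\
\dot\rho_0=\tr\tilde\xi^\dagger\tilde\xi+\tfrac13\tr(\eta^\dagger\eta)^2+\tfrac13\tr\big(N\bar N+H^2\big).
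\label{betavac}
\end{gather}
In the classically conformal theory, these are the coefficients of the $B$-dependent vacuum trace anomaly, apart from total derivatives and the conventional overall factor \cite{Duff,OUP}. Both $\dot\tau$ and $\dot\rho_0$ are sums of nonnegative terms, and they vanish together only if $\eta=\zeta=\xi=0$. Thus no choice of field content cancels this anomaly between bosons and fermions.

The anomaly can nevertheless disappear in the UV. The matrix $\xi_1-\frac16$ obeys the homogeneous part of (\ref{beta3}) at one loop \cite{OUP}, and higher loops add a source of order $g^4$. Formula (\ref{voc}) therefore provides a solution with $\xi_1\to\frac16$, which we adopt. By the weight counting after (\ref{allorder}), all the dimensionless vacuum beta functions are then $O(t^p\ln t)$ on the solution (\ref{AF}), at any finite loop order. For $p<-1$ they are integrable.

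\medskip
\noindent\textbf{Statement 4.} \textit{On the solution of Statement 3, with bounded $\xi_1$, the beta functions of all dimensionless parameters in (\ref{Lvac}) tend to zero. If $p<-1$, these parameters have finite limits as $t\to\infty$.}
\medskip

For $p\geq-1$, Eqs.~(\ref{lev}) and (\ref{betavac}) give $\tau\to\infty$. The constant in (\ref{bound}) is therefore exactly the threshold for convergence. In the $SU(2)$ model, the solution (\ref{su2AF}) gives
\begin{equation}
\tau(\infty)-\tau(t)=\frac{4(1+sx^2)}{b_0\,(|p_-|-1)}\;\frac{\zeta_0^2(t)}{g^2(t)} .
\end{equation}

\section{Conclusions}
\label{s6}

A semisimple gauge theory on the background of a metric and a two-form has three types of dimensionless couplings of matter to $B_{\mu\nu}$. With all three, the action is closed under renormalization to all orders, and its $B$-dependent one-loop divergences are given by (\ref{AB}). The coupling $\ph FB$ cannot be omitted in the model of \cite{BSS}.

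The mixing of this coupling with the tensor current makes UV growth generic but not inevitable. For Yukawa couplings of the form (\ref{hyp}), the fixed-flow equation itself implies that some exponent is at most $-1$. Asymptotic freedom then extends to the interaction with the two-form. When the exponent is below $-1$, the $B$-dependent vacuum action also has a finite UV limit.

These results are perturbative and treat $B_{\mu\nu}$ as classical. The decaying solutions require relations among the initial couplings, as does the fixed flow of \cite{VT}. We have not treated Abelian factors or total derivative terms. For Yukawa couplings outside the class (\ref{hyp}), the exponents still follow from (\ref{form}), but we do not claim the bound (\ref{bound}).

\section*{Appendix A}

Here we evaluate the vacuum traces used in Sec.~\ref{s3}.

\medskip
\noindent\textit{Bosons.} At $\ph=A_\mu=0$, the block $\Omega_{\mu\nu,11}$ vanishes, because $Z_{\mu\alpha}Z^T_{\nu\alpha}$ is symmetric in $\mu,\nu$. The other blocks are $\Omega_{21}=-\Omega_{12}^T$ and
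\[
(\Omega_{\mu\nu,12})_\alpha=-\nabla_\mu Z_{\nu\alpha}+\nabla_\nu Z_{\mu\alpha},\qquad
(\Omega_{\mu\nu,22})_{\alpha\beta}=R_{\alpha\beta\mu\nu}-G_{\mu\alpha\nu\beta}+G_{\nu\alpha\mu\beta},
\]
where $G_{\mu\alpha\nu\beta}=Z^T_{\mu\alpha}Z_{\nu\beta}$.

In the terms quadratic in $Z$, summation over its internal indices is understood. Put
\[
j=\zeta J^++\bar\zeta J^-,\quad \tilde\jmath=\zeta J^+-\bar\zeta J^-,\quad
\mathcal R_1=R_{\mu\nu}Z_{\mu\alpha}Z_{\nu\alpha},\quad
\mathcal R_2=R_{\mu\nu\alpha\beta}Z_{\mu\nu}Z_{\alpha\beta}.
\]
The cyclic identity gives $R_{\mu\nu\alpha\beta}Z_{\mu\alpha}Z_{\nu\beta}=\frac12\mathcal R_2$. Expanding the square of the exterior derivative of $Z$, and then commuting covariant derivatives, we find
\begin{equation}
\tilde\jmath^{\,2}=\tfrac12(\nabla_\mu Z_{\nu\alpha})^2-\nabla_\mu Z_{\nu\alpha}\nabla_\nu Z_{\mu\alpha},\qquad
\nabla_\mu Z_{\nu\alpha}\nabla_\nu Z_{\mu\alpha}\simeq j^2-\mathcal R_1+\tfrac12\mathcal R_2 .
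\label{weitz}
\end{equation}
Leaving aside $P_{11}$, the quadratic terms are
\begin{align*}
\tfrac12\tr P^2&\supset j^2-\mathcal R_1+\tfrac16RZ_{\mu\nu}Z_{\mu\nu},\\
\tfrac1{12}\tr\Omega^2&\supset-\tfrac16\big(\nabla_\mu Z_{\nu\alpha}-\nabla_\nu Z_{\mu\alpha}\big)^2+\tfrac16\mathcal R_2
\simeq-\tfrac23\tilde\jmath^{\,2}-\tfrac13j^2+\tfrac13\mathcal R_1 .
\end{align*}
Their sum is $\frac23(j^2-\tilde\jmath^{\,2})-\frac23(\mathcal R_1-\frac14RZ_{\mu\nu}Z_{\mu\nu})=\frac83\tr H\;W$.

For the quartic terms, write $X=B_+^2B_-^2$ and $Y=\tr N^2(B_+^2)^2+\hc$ Eqs.~(\ref{alg}) and (\ref{ZZ}) give
\begin{align*}
\tfrac12\tr P_{22}^2&\supset\tfrac18Y+\tr\big(\tfrac14N\bar N+\tfrac12H^2\big)X,\\
\tr G_{\mu\alpha\nu\beta}G_{\mu\alpha\nu\beta}&=Y+2\tr H^2\,X,\\
\tr G_{\mu\alpha\nu\beta}G_{\nu\alpha\mu\beta}&=\tfrac14Y+\tr\big(\tfrac12N\bar N+H^2\big)X .
\end{align*}
The quartic part of $\frac1{12}\tr\Omega^2$ is $-\frac16$ times the difference of the last two lines. In the total, $Y$ cancels and $\frac13\tr(N\bar N+H^2)X$ remains. Together with the quartic part of $\frac12\tr P_{11}^2$, this proves (\ref{bos2}).

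\medskip
\noindent\textit{Fermions.} Put $\Phi=\eta\slashed B^++\bar\eta\slashed B^-$, and multiply $\slashed\nabla+\Phi$ on the right by $-\slashed\nabla$, as in \cite{BSS}. The product has $\omega_\mu=\frac12\Phi\gamma_\mu$. Since $\omega_\mu\omega_\mu=0$, it has $P=\frac1{12}R+\nabla_\mu\omega_\mu$. With the fermionic sign, the quadratic part of (\ref{a2}) is
\[
-\tr\Big[\tfrac12(\nabla_\mu\omega_\mu)^2+\tfrac16\nabla_\mu\omega_\nu\nabla_\mu\omega_\nu
-\tfrac16\nabla_\mu\omega_\nu\nabla_\nu\omega_\mu+\tfrac13\Omega^0_{\mu\nu}\omega_\mu\omega_\nu\Big],
\]
where $\Omega^0$ is the spinor curvature.

For any two two-forms, $\tr(\slashed B_1^+\gamma_\mu\slashed B_2^-\gamma_\nu)=8B^+_{1\mu\alpha}B^-_{2\nu\alpha}$, which is symmetric and traceless. The second term therefore vanishes, and
\[
\tr\omega_\mu\omega_\nu=-4\tr(\eta^\dagger\eta)E_{\mu\nu},\qquad
\tr(\nabla_\mu\omega_\mu)^2=\tr\nabla_\mu\omega_\nu\nabla_\nu\omega_\mu=-4\tr(\eta^\dagger\eta)J^+_\nu J^-_\nu .
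\]
Commuting derivatives gives
\[
2\tr\Omega^0_{\mu\nu}\omega_\mu\omega_\nu
\simeq\tr\big[(\nabla_\mu\omega_\mu)^2-\nabla_\mu\omega_\nu\nabla_\nu\omega_\mu-R_{\mu\nu}\omega_\mu\omega_\nu\big]
=4\tr(\eta^\dagger\eta)R_{\mu\nu}E_{\mu\nu}.
\]
The total is $\frac43\tr(\eta^\dagger\eta)\,W$.

\section*{Appendix B}

Extended supersymmetry gives independent tests of (\ref{AB}). In $\mathcal N=4$ Yang-Mills theory, Eq.~(\ref{hyp}) holds with six $4\times4$ matrices obeying $q^{I\dagger}q^J+q^{J\dagger}q^I=2\delta^{IJ}$. With $C=C_G$, we have $b=0$ and $\gamma_\psi=\gamma_Y=4C$. For $\eta=\frac12x^Iq^I$ and $\zeta^{IB,A}=z^I\delta^{AB}$, Eqs.~(\ref{beta1}) and (\ref{beta2}) give
\[
\dot x=8C(x-z),\qquad \dot z=4C(z-x).
\]
The eigenvalues are $0$ and $12C$. These are the known one-loop anomalous dimensions of the stress-tensor multiplet and of the Konishi multiplet \cite{Beisert}.

The coupling to conformal supergravity has $\tilde\xi=0$ \cite{deRoo,BPT}, and it must not run. Setting $x=z$ and $\xi^{IJ}=z^Iz^J$ in (\ref{beta3}), we indeed find
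\[
\dot\xi^{IJ}=(8-6+2)Cz^Iz^J-2C(z\cdot z)\delta^{IJ}-2C\big[2z^Iz^J-(z\cdot z)\delta^{IJ}\big]=0 .
\]

Finally, take $z\cdot z=0$ and $\bar z\cdot z=1$. In $\mathcal N=2$ language, $B_{\mu\nu}$ then couples only to the bosons of the vector multiplet and to the fermions of the hypermultiplet. Per generator, their vacuum divergences in (\ref{AB}) are
\[
\tfrac83W+\tfrac13B_+^2B_-^2\qquad\text{and}\qquad\tfrac43W+\tfrac16B_+^2B_-^2 .
\]
The two expressions are proportional, with the same ratio $2:1$ as the Weyl-squared anomalies of these multiplets, as supersymmetry requires. The same ratio appears between the bosonic and fermionic two-derivative terms in \cite{BPT}.

\end{document}
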